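\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,slashed}
\usepackage[top=0.75in, bottom=0.75in, left=0.75in, right=0.75in]{geometry}
\usepackage[small]{caption}
\usepackage{hyperref}

\begin{document}

\title{{\sf Next-to-Leading Order QCD Sum-Rules for Pseudoscalar $(J^{PC}=0^{-+})$ Charmonium and Bottomonium Hybrids}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The correlation function of the pseudoscalar $(J^{PC}=0^{-+})$ heavy quark hybrid current is calculated at next-to-leading order in the threshold expansion. The radiative corrections to the perturbative and dimension-four gluon condensate terms are obtained in closed form, and Coulomb exchange is summed to all orders. At this order the customary current couples directly to a colour-singlet quark pair, and the $\eta_c$ and $\eta_b$ poles outweigh the hybrid signal at the usual renormalization scales. We calculate this coupling with its full mass dependence, show that it is local, and remove it by a finite subtraction. Laplace sum-rules for the subtracted current give mass estimates of $4.4\,{\rm GeV}$ for the charmonium hybrid and $11.0\,{\rm GeV}$ for the bottomonium hybrid, each with a theoretical uncertainty of roughly $0.4\,{\rm GeV}$.
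\end{abstract}

\section{Introduction}

Hybrids are mesons in which the gluon field is excited. Those with a heavy quark pair are candidates for some of the $XYZ$ resonances. When their quantum numbers are not exotic, any identification depends heavily on mass predictions. Lattice QCD places the lightest $0^{-+}$ hybrid at $4.2$--$4.3\,{\rm GeV}$ in charmonium~\cite{Liu,Cheung} and near $10.9\,{\rm GeV}$ in bottomonium~\cite{Ryan}.

QCD sum-rules~\cite{SVZ} have usually given lower values. The first calculations~\cite{Govaerts} were unstable in this channel. Berg, Harnett, Kleiv and Steele~\cite{Berg} added the dimension-six gluon condensate and obtained $(3.82\pm0.13)\,{\rm GeV}$ and $(10.64\pm0.19)\,{\rm GeV}$, with errors from the input parameters only. Chen \textit{et al.}~\cite{Chen} included the four-quark condensate and found $3.61\,{\rm GeV}$ and $9.68\,{\rm GeV}$. Products of gluon condensates were added in Ref.~\cite{Alaakol}. Wang~\cite{Wang} kept condensate terms with an extra power of $\alpha$ that arise from background-field propagators in the lowest-order diagram, and found $(4.17\pm0.08)\,{\rm GeV}$ with a different current. A heavy quark expansion was considered in Ref.~\cite{Zhu}. All these studies use the leading-order (LO) perturbative term. Radiative corrections are available for light hybrids~\cite{Jin,Ho}, but we know of no such calculation for heavy ones.

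Here we calculate the next-to-leading order (NLO) corrections to the correlator of Ref.~\cite{Berg} in the expansion about the heavy quark threshold. We use the description of a compact octet pair in potential nonrelativistic QCD (pNRQCD)~\cite{pNRQCD,Berwein}, and the field-strength correlator calculated in Refs.~\cite{EJ,BCK1,BCK2}. The divergent mixing of the hybrid current with quark bilinears was found in Ref.~\cite{Palameta}. The new results are the finite one-loop singlet coupling and its removal, the one-loop matching coefficient of the current, and the NLO spectral functions.

Section~\ref{theSumRules} derives these results and the Laplace sum-rules. Section~\ref{theAnalysis} extracts mass estimates and evaluates the $\eta_c$ and $\eta_b$ contributions. Section~\ref{theConclusion} discusses the results and their limitations.

\section{Laplace Sum-Rules at Next-to-Leading Order}
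\label{theSumRules}

The current and its correlation function are~\cite{Govaerts,Berg}
\begin{gather}
j_\mu=g\,\bar Q T^a\gamma^\nu\tilde G^a_{\mu\nu}Q\,,\qquad
\tilde G^a_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\alpha\beta}G^{a\,\alpha\beta}\,,
\label{current}\\
i\int d^4y\,e^{iq\cdot y}\langle0|T[j_\mu(y)j_\nu(0)]|0\rangle
=\left(\frac{q_\mu q_\nu}{q^2}-g_{\mu\nu}\right)\Pi_v(q^2)+\frac{q_\mu q_\nu}{q^2}\Pi_s(q^2)\,.
\end{gather}
The $0^{-+}$ spectral function is $\rho(s)={\rm Im}\,\Pi_s(s)/\pi$. With $m$ the pole mass, we write
\begin{equation}
z=\frac{s}{4m^2}\,,\quad x=z-1\,,\quad a=\frac{\alpha}{4\pi}\,,\quad L=\log\frac{\mu^2}{m^2}\,,\quad
C_F=\frac43\,,\quad C_A=3\,,\quad C_1=C_F-\frac{C_A}{2}\,.
\end{equation}
The LO terms of dimension zero, four and six are~\cite{Berg}
\begin{align}
\rho_0&=\frac{\alpha m^6}{120\pi^3z^2}\Bigl[\sqrt{xz}\left(30-115z+166z^2+8z^3+16z^4\right)
-15\left(-2+9z-16z^2+16z^3\right)\log\left(\sqrt x+\sqrt z\right)\Bigr],\nonumber\\
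\rho_4&=\frac{m^2\langle\alpha G^2\rangle}{12\pi}(1+2z)\sqrt{\frac xz}\,,\qquad
\rho_6=\frac{\langle g^3G^3\rangle}{256\pi^2}\,\frac{2z^2-2z+1}{(xz)^{3/2}}\,.
\label{LO}
\end{align}
Integrals of $\rho_6$ are Hadamard finite parts, which is equivalent to the limiting procedure of Ref.~\cite{Berg}. As $x\to0$,
\begin{equation}
\rho_0\to\frac{128\,\alpha m^6}{315\pi^3}\,x^{9/2}\,,\qquad
\rho_4\to\frac{m^2\langle\alpha G^2\rangle}{4\pi}\,x^{1/2}\,,\qquad
\rho_6\to\frac{\langle g^3G^3\rangle}{256\pi^2}\,x^{-3/2}\,.
\label{LO_thr}
\end{equation}

We first calculate the one-loop correction to the current from momenta of order $m$. We work in Euclidean space with $d=4-2\epsilon$ and the $\overline{\rm MS}$ measure, and set $\lambda=1/\epsilon+L$. Let $F_{\mu\nu}=gG^a_{\mu\nu}T^a$ and $B_i=\frac12\epsilon_{ijk}F_{jk}$, where $i,j,k,n$ take only the values $1,2,3$. At zero three-momentum $\Pi_s$ is the correlator of $j_0$, which up to a phase is
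\begin{equation}
O=\bar Q\slashed BQ=\tfrac12\epsilon_{ijk}\,\bar Q\gamma_iF_{jk}Q\,.
\end{equation}
This is the $123$ component of an antisymmetric tensor, so it can be continued to $d$ dimensions without $\gamma_5$. Antisymmetrized products of Dirac matrices are denoted $\gamma_{\mu\nu\ldots}$.

We split the gluon field into a background and a quantum part $b_\mu$, and use the background Feynman gauge~\cite{Abbott}. The background momentum $P=-iD$ satisfies $[P_\mu,P_\nu]=iF_{\mu\nu}$, and the external quark field obeys
\begin{equation}
\slashed PQ=imQ\,,\qquad (P^2+m^2+\Sigma)Q=0\,,\qquad \Sigma=\tfrac i2\gamma_{\mu\nu}F_{\mu\nu}\,.
\label{eom}
\end{equation}
Terms without an explicit $F$ will be kept for arbitrary quark momenta. Terms linear in $F$ are needed only for quarks at rest in a covariantly constant field. That field can be taken chromomagnetic, because an S-wave pair and a chromoelectric field together have positive parity. There are four contributions:
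\begin{enumerate}
\item[(i)] a gluon from the field strength in $O$ is absorbed by the quark or the antiquark;
\item[(ii)] a gluon is exchanged between the quark legs or dresses one of them;
\item[(iii)] the two gluons in the commutator term of the field strength are contracted;
\item[(iv)] the quark fields in $O$ form a loop, which is joined to the external pair by a gluon.
\end{enumerate}

For contribution (i), we put the background in the fixed-point gauge~\cite{NSVZ} centred on the current. Then $Q(y)=e^{iy\cdot P}Q(0)$, so a function of the external momentum $p$ represents the symmetrically ordered function of $P$. To first order in $F$, the product of two such operators is represented by
\begin{equation}
f\star f'=ff'+\tfrac i2F_{\mu\nu}\,\frac{\partial f}{\partial p_\mu}\frac{\partial f'}{\partial p_\nu}\,.
\label{star}
\end{equation}
The quark propagator is $(m-i\slashed P)(P^2+m^2+\Sigma)^{-1}$. The contraction $\langle D_\alpha b_\beta\,b_\nu\rangle$ is $iP_\alpha(P^2+2i{\cal F})^{-1}_{\beta\nu}$, where ${\cal F}$ is the field strength in the adjoint representation. By \eqref{star}, their momentum-space forms are
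\begin{equation}
\frac{m-i\slashed l}{\cal D}-\frac{\{m-i\slashed l,\Sigma\}}{2{\cal D}^2}\,,\qquad\quad
\frac{ik_\alpha\delta_{\beta\nu}}{k^2}+\frac{{\cal F}_{\alpha\rho}k_\rho\delta_{\beta\nu}+2k_\alpha{\cal F}_{\beta\nu}}{k^4}\,,
\end{equation}
with $l=p-k$ and ${\cal D}=l^2+m^2$. The vertex is $ig\gamma_\nu T^b$, and the colour factors are $T^aFT^a=C_1F$ and $T^a{\cal F}^{ab}T^b=\frac12C_AF$. Absorption on the quark therefore replaces $F_{\alpha\beta}Q$ by $(X_{\alpha\beta}-X_{\beta\alpha})Q$, where
\begin{equation}
\begin{split}
X_{\alpha\beta}=g^2\int\frac{d^dk}{(2\pi)^d}\Biggl[&-C_F\frac{k_\alpha(m-i\slashed l)\gamma_\beta}{k^2{\cal D}}
+C_1\frac{k_\alpha\{m-i\slashed l,\Sigma\}\gamma_\beta}{2k^2{\cal D}^2}\\
&+\frac{iC_A}{2}\,\frac{(m-i\slashed l)\left(F_{\alpha\rho}k_\rho\gamma_\beta+2k_\alpha F_{\beta\nu}\gamma_\nu\right)}{k^4{\cal D}}\Biggr]\,.
\end{split}
\label{X}
\end{equation}

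The first term of \eqref{X} equals $-aC_F\left[mh_1p_\alpha\gamma_\beta-ih_2p_\alpha\slashed p\gamma_\beta+\frac i2h_3\gamma_\alpha\gamma_\beta\right]$. With $\Delta=u^2m^2+u(1-u)(p^2+m^2)$, the three functions and their on-shell values are
\begin{gather}
h_1=\Gamma(\epsilon)\int_0^1du\,u\,\Delta^{-\epsilon}\to\frac{\lambda+1}{2}\,,\qquad
h_2=\Gamma(\epsilon)\int_0^1du\,u(1-u)\Delta^{-\epsilon}\to\frac{\lambda}{6}+\frac5{18}\,,\nonumber\\
h_3=\Gamma(\epsilon-1)\int_0^1du\,\Delta^{1-\epsilon}\to-m^2\left(\frac\lambda3+\frac59\right),\qquad \frac{dh_3}{dp^2}=-h_2\,.
\end{gather}
Putting $p$ on shell generates terms linear in $F$. Acting on $Q$, Eqs.~\eqref{eom} and \eqref{star} give
\begin{equation}
f\,(\slashed p-im)\to-\tfrac i2F_{\mu\nu}\frac{\partial f}{\partial p_\mu}\gamma_\nu\,,\qquad
f\,(p^2+m^2)\to-f\,\Sigma\,,
\end{equation}
where we used $F_{\mu\nu}p_\nu=0$ for a quark at rest. The indices $\alpha,\beta$ are spatial, so terms containing both $p_\alpha$ and $F$ drop out. The second rule thus affects only $h_3$. For the same reason, the last two terms of \eqref{X} require only the infrared-finite integrals
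\begin{equation}
g^2\int\frac{d^dk}{(2\pi)^d}\frac{k_ik_j}{k^2{\cal D}^2}=\frac a4(\lambda+1)\delta_{ij}\,,\qquad
g^2\int\frac{d^dk}{(2\pi)^d}\frac{k_ik_j}{k^4{\cal D}}=\frac a4(\lambda+3)\delta_{ij}\,.
\end{equation}
Omitting terms symmetric in $j$ and $k$, we obtain
\begin{equation}
\begin{split}
X_{jk}={}&-aC_F\left[m(h_1-h_2)\gamma_kP_j+\tfrac i2h_3\gamma_j\gamma_k\right]\\
&-\frac{aC_F}{2}h_2\left(F_{jn}\gamma_k\gamma_n+i\gamma_j\gamma_k\Sigma\right)
+\frac{aC_1}{8}(\lambda+1)\,i\{\gamma_j,\Sigma\}\gamma_k
-\frac{aC_A}{8}(\lambda+3)\left(F_{jn}\gamma_n\gamma_k+2\gamma_jF_{kn}\gamma_n\right).
\end{split}
\label{X_result}
\end{equation}
The correction to $O$ is $\epsilon_{ijk}\bar Q\gamma_iX_{jk}Q$ plus its charge conjugate.

The first line of \eqref{X_result} survives at $F=0$. It gives
$-aC_F\,\bar Q\gamma_{123}\left[3ih_3-2m(h_1-h_2)\gamma_jP_j\right]Q$.
By \eqref{eom}, $\gamma_jP_jQ=(im-\gamma_\rho P_\rho)Q$, where $\rho$ runs over the remaining directions. Adding the charge conjugate turns the $P_\rho$ term into a total derivative, with the result
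\begin{equation}
S(\lambda)=iaC_F\left[\left(\frac{10}{3}\lambda+\frac{38}{9}\right)m^2\,\bar Q\gamma_{123}Q
+\left(\frac23\lambda+\frac49\right)m\,\partial_\rho\left(\bar Q\gamma_{123\rho}Q\right)\right].
\label{S}
\end{equation}
These two operators are duals of the axial current and of the gradient of the pseudoscalar density. Contributions (ii)--(iv) vanish at $F=0$. Hence the entire one-loop matrix element of $O$ between the vacuum and an on-shell $Q\bar Q$ pair is that of the local operator \eqref{S}. For the subtracted current
\begin{equation}
J=O_{\overline{\rm MS}}-S(L)
\label{J}
\end{equation}
this matrix element vanishes at every $s$. At zero three-momentum, the axial Ward identity gives $m\,\partial_\rho(\bar Q\gamma_{123\rho}Q)=-\frac s2\bar Q\gamma_{123}Q$. Therefore
\begin{equation}
O_{\overline{\rm MS}}=J+\kappa(s)\,Y\,,\qquad Y=i\bar Q\gamma_{123}Q\,,\qquad
\kappa(s)=\frac{\alpha}{27\pi}\left[(30L+38)\,m^2-(3L+2)\,s\right].
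\label{kappa}
\end{equation}

The second line of \eqref{X_result} is proportional to $O$ itself. Contraction with $\epsilon_{ijk}\gamma_i$, most easily done with only $F_{12}$ nonzero, gives
\begin{equation}
F_{jn}\gamma_k\gamma_n\to4\slashed B\,,\quad
i\gamma_j\gamma_k\Sigma\to6\slashed B\,,\quad
i\{\gamma_j,\Sigma\}\gamma_k\to-4\slashed B\,,\quad
F_{jn}\gamma_n\gamma_k\to0\,,\quad
\gamma_jF_{kn}\gamma_n\to-4\slashed B\,.
\end{equation}
The relative correction from the two legs is then
\begin{equation}
\delta_{\rm i}=a\left[-\frac53C_F\left(\lambda+\frac53\right)-C_1(\lambda+1)+2C_A(\lambda+3)\right],
\label{d1}
\end{equation}
and all of its poles are ultraviolet.

In contribution (ii) the field strength is a spectator. For a colour-singlet vector current at threshold, the hard vertex and the on-shell wave-function factor sum to $-8aC_F$~\cite{cv}. The wave-function factor alone is $\delta Z_2=-aC_F(3\lambda+4)$, and two thirds of its pole is infrared. For an octet the vertex has colour factor $C_1$, so
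\begin{equation}
\delta_{\rm ii}=-8aC_1-\frac{aC_A}{2}(3\lambda+4)\,.
\end{equation}
Contribution (iii) contracts $-ig^2[b_\alpha,b_\beta]$ with the term $-2i{\cal F}_{\alpha\beta}/k^4$ of the propagator. It is scaleless, but matters for the separation of poles:
\begin{equation}
\delta_{\rm iii}=-2aC_A\left(\frac1{\epsilon_{\rm UV}}-\frac1{\epsilon_{\rm IR}}\right).
\end{equation}
Contribution (iv) is the heavy quark vacuum polarization at $s=4m^2$,
\begin{equation}
\delta_{\rm iv}=-4a\int_0^1du\,u(1-u)\left[\lambda-\log(1-2u)^2\right]=-a\left(\frac23\lambda+\frac{16}{9}\right).
\label{d4}
\end{equation}
Attaching the loop to the background instead gives a term proportional to $D_\mu F_{\mu\nu}$, which is of higher order in $1/m$.

Adding \eqref{d1}--\eqref{d4} and subtracting the poles, we find that $J$ matches onto Pauli spinors, up to a phase, as
\begin{gather}
J\to C\,\chi^\dagger\boldsymbol\sigma\cdot\mathbf B\,\psi+{\rm h.c.}\,,\nonumber\\
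C=1+a\left[\left(C_A-\frac83C_F-\frac23\right)L+\frac{17}{2}C_A-\frac{106}{9}C_F-\frac{16}{9}\right]
=1+\frac{\alpha}{4\pi}\left(\frac{433}{54}-\frac{11}{9}L\right).
\label{C}
\end{gather}

Three published results test this calculation.
\begin{itemize}
\item The ultraviolet poles of (i)--(iii) have the total coefficient $(-\frac83C_F+\frac52C_A)-\frac12C_A-2C_A=-\frac{32}{9}$. This is the known flavour non-singlet anomalous dimension of \eqref{current}. The coefficient of $sL$ in $\kappa$ is $-\frac13aC_F$, which is $\frac18$ of $-\frac{32}{9}a$. Both numbers agree with Eq.~(4.17) of Ref.~\cite{BBL}.
\item The infrared poles have the coefficient $-C_A+2C_A=3$. This cancels the anomalous dimension $-3a$ of a chromomagnetic field at the end of an adjoint Wilson line~\cite{BCK2}.
\item The poles in \eqref{S} agree in magnitude with the counterterms $10m^2\alpha/(9\pi\epsilon)$ and $4m\alpha/(9\pi\epsilon)$ of Ref.~\cite{Palameta}. The second of these multiplies an operator whose $C$-even part is half of the total derivative.
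\end{itemize}

We turn now to momenta below $m$. By the equations of motion, the only $0^{-+}$ pair operators of dimension five or less are $\chi^\dagger\psi$, its time derivative, and $\chi^\dagger\boldsymbol\sigma\cdot\mathbf B\psi$. The subtraction \eqref{J} removes the first two. Beyond one loop, we define its two constants by the same requirement. The remaining operator creates an octet spin-triplet pair at zero separation. Loops at this local vertex with gluon momenta of order $m\sqrt x$ are scaleless in the threshold expansion~\cite{BS}.

At leading order in the multipole expansion, the octet field has the Lagrangian $\Phi^\dagger(iD_0-h)\Phi$, with $h=\mathbf p^2/m+V(r)$ and $V=\alpha/(6r)+O(\alpha^2)$~\cite{pNRQCD}. The gluon field in $D_0$ does not depend on $\mathbf r$. The octet propagator is therefore the product of $e^{-ht}$ and an adjoint Wilson line $U$. The spin and colour traces give $2\delta_{ij}$ and $\frac12\delta^{ab}$. The Euclidean correlator of $J$ at zero three-momentum thus factorizes:
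\begin{gather}
\int d\omega\,e^{-\omega t}\rho_J(\omega^2)=C^2e^{-2mt}K(t)\,W(t)\,,
\label{fact}\\
K(t)=\langle\mathbf r=0|e^{-ht}|\mathbf r=0\rangle\,,\qquad
W(t)=\langle B^a_i(t)\,U^{ab}(t,0)\,B^b_i(0)\rangle\,.\nonumber
\end{gather}

To determine the accuracy of \eqref{fact}, let $E=\omega-2m\simeq mx$, so that $t\sim1/E$ and $r\sim(mE)^{-1/2}$. Recoil, spin couplings and relativistic kinematics are of relative order $E/m$. The dipole coupling and the P-wave terms in the current are each of order $\sqrt x$, but they are odd under $\mathbf r\to-\mathbf r$ and must occur in pairs. Relativistic corrections to the potential are of order $\alpha\sqrt x$. With $C$, $V$ and $W$ at one-loop accuracy, the relative corrections to \eqref{fact} are thus $O(x,\alpha\sqrt x,\alpha^2)$. Cuts without a heavy quark first appear at order $\alpha^3$ in $\rho$ and are omitted, as is usual in heavy quark sum-rules.

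For the Coulomb potential, the spectral density of $K$ is the free one times the Sommerfeld factor:
\begin{equation}
\rho_K(E)=\frac{m^2\sqrt x}{4\pi^2}\,\frac{\xi}{e^\xi-1}\,,\quad \xi=\frac{\pi\alpha}{6\sqrt x}\,;\qquad
K(t)=\left(\frac{m}{4\pi t}\right)^{3/2}\left[1-\frac\alpha6\sqrt{\pi mt}+O(\alpha^2)\right].
\label{K}
\end{equation}
Inserted in \eqref{fact}, $\rho_K$ sums the powers of $\alpha/\sqrt x$ for the perturbative term and for every condensate in $W$. It vanishes with all its derivatives at threshold. The resummed dimension-six term, which is proportional to $\rho_K''$, is therefore integrable without a limiting procedure.

The function $W$ equals $3\Pi_{\perp\perp}$ in the notation of Refs.~\cite{BCK1,BCK2}. For three massless flavours and $L_t=\log(\mu te^{\gamma_E}/2)$, their results give the first two terms of\footnote{Eq.~(5.6) of Ref.~\cite{BCK2} quotes the scheme-invariant coefficient $\frac{677}{27}+\frac{16}{3}\pi^2+6L_t$. We converted it to $\overline{\rm MS}$ using Eq.~(5.3) of that paper with the anomalous dimension $2\gamma_{\perp\perp}$ of the two endpoints. The conversion factor is $a^{2/3}[1-(\frac2{27}+\frac43\pi^2)a]$.}
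\begin{equation}
W(t)=\frac{96\alpha}{\pi t^4}\left[1+a\left(25+4\pi^2+6L_t\right)\right]
+\pi\langle\alpha G^2\rangle\left[1+a\left(\frac{27}{2}-12L_t\right)\right]
-\frac{\langle g^3G^3\rangle}{16}\,t^2+\ldots
\label{W}
\end{equation}
The last term is of lowest order, and we have fixed it from $\rho_6$ in \eqref{LO_thr}. As in Ref.~\cite{Berg}, the four-quark condensate is neglected.

Eq.~\eqref{fact} is inverted using
\begin{equation}
t^{-\nu}\to\frac{E^{\nu-1}}{\Gamma(\nu)}\,,\qquad
t^{-\nu}L_t\to\frac{E^{\nu-1}}{\Gamma(\nu)}\left(\ell+H_{\nu-1}\right),\qquad \ell=\log\frac{\mu}{2mx}\,,
\end{equation}
where $H_{\nu-1}=\Gamma'(\nu)/\Gamma(\nu)+\gamma_E$. At LO this reproduces $\rho_0$ and $\rho_4$ in \eqref{LO_thr}, which checks the normalization of \eqref{fact} twice. With the first Coulomb correction in $K$, these two terms are multiplied by $C^2R_0$ and $C^2R_4$, where
\begin{align}
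R_0&=w_0(H_{9/2})-\frac{105\pi\alpha}{512\sqrt x}\,w_0(H_4)\,,& w_0(H)&=1+a\left[25+4\pi^2+6(\ell+H)\right],\nonumber\\
R_4&=w_4(H_{1/2})-\frac{\pi\alpha}{12\sqrt x}\,w_4(0)\,,& w_4(H)&=1+a\left[\tfrac{27}{2}-12(\ell+H)\right].
\label{R}
\end{align}
Here $H_{9/2}=\frac{1126}{315}-2\log2$, $H_4=\frac{25}{12}$ and $H_{1/2}=2-2\log2$. Expanding in $\alpha$ gives our main result,
\begin{align}
\rho_J^{\rm pert}&=\rho_0\left\{1-\frac{105\pi\alpha}{512\sqrt x}
+\frac{\alpha}{4\pi}\left[\frac{59048}{945}+4\pi^2+\frac59L-6\log(8x)\right]+O(\alpha\sqrt x,\alpha^2)\right\},
\label{NLO_pert}\\
\rho_J^{\rm GG}&=\rho_4\left\{1-\frac{\pi\alpha}{12\sqrt x}
+\frac{\alpha}{4\pi}\left[\frac{299}{54}-\frac{76}{9}L+12\log(8x)\right]+O(\alpha\sqrt x,\alpha^2)\right\}.
\label{NLO_GG}
\end{align}
The three-flavour coupling in $\rho_0$ runs as $d\log\alpha/d\log\mu^2=-9a$. Both expressions therefore satisfy $d\log\rho_J/d\log\mu^2=-\frac{76}{9}a=-2(\frac{32}{9}+\frac23)a$, as the ultraviolet poles require.

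The original current has two further perturbative terms at order $\alpha^2$, by \eqref{kappa}. One is $\kappa^2$ times the free spectral function of $Y$, the time component of the axial current. The other is the interference of $Y$ with $J$, which has only a $Q\bar Qg$ cut.

To evaluate the interference, we replace $Y$ by the pseudoscalar density using the Ward identity, which supplies a factor $2m/\sqrt s$. The eikonal part of the gluon emission amplitude then leads to a trace of $\gamma_5$ with at most three Dirac matrices, and drops out. The spin part is proportional to $\gamma_5\Sigma$ and gives a trace proportional to $m\sqrt s\,|\mathbf B|^2$. Summed over quark spins, the product of the two amplitudes is
\begin{equation}
8m^2|\mathbf B|^2\left(\frac1{2p_1\cdot k}+\frac1{2p_2\cdot k}\right),
\label{interference}
\end{equation}
where $p_1$, $p_2$ and $k$ are the Minkowski momenta of the quarks and the gluon. The sign and normalization follow at threshold from $\delta Q=\Sigma Q/(2p\cdot k)$ and $i\gamma_{123}\Sigma=\slashed B$.

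The colour and polarization sum of $|\mathbf B|^2$ is $8g^2k_0^2$. The phase space is $\beta k_0\,dk_0/(32\pi^3)$, where $\beta^2=1-4m^2/(s-2\sqrt s\,k_0)$. The angular average of the bracket in \eqref{interference} is $\log[(1+\beta)/(1-\beta)]/(\sqrt s\,k_0\beta)$. Dividing the phase-space integral by $2\pi$, we obtain
\begin{equation}
\rho_j^{\rm pert}=\rho_J^{\rm pert}
+\frac{8\alpha m^2\kappa(s)}{\pi^3\sqrt s}\int_0^{(s-4m^2)/(2\sqrt s)}dk_0\,k_0^2\log\frac{1+\beta}{1-\beta}
+\frac{3m^2\kappa(s)^2}{2\pi^2}\sqrt{\frac xz}\,.
\label{rho_j}
\end{equation}
The last two terms are exact in $x$. For $\mu=m$ and $x\to0$, their ratios to $\rho_0$ are
\begin{equation}
\frac{10}{3}\,\frac{\alpha}{\pi x}\qquad{\rm and}\qquad\frac{875}{192}\,\frac{\alpha}{\pi x^4}\,.
\end{equation}
Near threshold, the perturbative spectral function of the $\overline{\rm MS}$ current is thus dominated by states with no gluon. We therefore base the sum-rules on $J$.

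The definition of the quark mass also matters at this order. Re-expanding $\rho_0$ in the $\overline{\rm MS}$ mass $\overline m$, with $m=\overline m\,[1+4\alpha/(3\pi)]$, adds $-12\alpha/(\pi x)$ to the braces in \eqref{NLO_pert}. This is of order one or larger for $x\lesssim1$. We keep the threshold at the pole mass, which sums these terms.

For the sum-rules we retain the full mass dependence at LO and the product form of the corrections:
\begin{equation}
\rho_J=C^2\hat\rho\,,\qquad
\hat\rho=R_0\,\rho_0+R_4\,\rho_4+\rho_6+\frac{\alpha\langle g^3G^3\rangle}{768\pi}\,\delta'(x)\,.
\label{rho_final}
\end{equation}
The last term is the Coulomb correction to $\rho_6$, and comes from the term linear in $t$ in $KW$. Subtracting the continuum above $s_0$ in the standard way~\cite{SVZ} gives
\begin{equation}
{\cal L}_k(\tau,s_0)=\int_{4m^2}^{s_0}ds\,s^ke^{-s\tau}\rho_J(s)=\int ds\,s^ke^{-s\tau}\rho^{\rm had}(s)\,,
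\label{LSR}
\end{equation}
where the distributions at threshold are included in full.

\section{Analysis: Mass Estimates at Next-to-Leading Order}
\label{theAnalysis}

We model the hadronic side by one narrow state, $\rho^{\rm had}=f^2\delta(s-M^2)$, so that $M^2={\cal L}_1/{\cal L}_0$. With $x_0=s_0/(4m^2)-1$,
\begin{equation}
M^2=4m^2\left(1+\frac{I_1}{I_0}\right),\qquad
I_k=\frac{4\pi^2}{m^2}\int_0^{x_0}dx\,x^ke^{-4m^2\tau x}\hat\rho\,.
\label{ratio}
\end{equation}
At fixed $\mu$, this ratio is stationary in $\tau$ when
\begin{equation}
I_0I_2=I_1^2\,.
\label{stationary}
\end{equation}
We use \eqref{stationary} to determine $s_0$ at each $\tau$. It is a local version of the flatness criterion of Ref.~\cite{Berg}.

To permit a direct comparison, we take the parameters from Ref.~\cite{Berg}, whose condensates come from Ref.~\cite{Narison}:
\begin{equation}
\overline m_c=1.28\,{\rm GeV}\,,\quad \overline m_b=4.17\,{\rm GeV}\,,\quad
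\langle\alpha G^2\rangle=0.075\,{\rm GeV}^4\,,\quad\langle g^3G^3\rangle=0.615\,{\rm GeV}^6\,.
\end{equation}
We fix $\mu$ at the centre of the range of $1/\sqrt\tau$ used there. We also use the same running coupling, ignoring the small change from decoupling the heavy flavours. With one-loop pole masses, this gives
\begin{align}
m_c&=1.49\,{\rm GeV}\,,&\mu&=1.8\,{\rm GeV}\,,&\alpha&=0.328\,,\nonumber\\
m_b&=4.55\,{\rm GeV}\,,&\mu&=3.55\,{\rm GeV}\,,&\alpha&=0.222\,.
\end{align}

The integrals \eqref{ratio} were evaluated by hand with Simpson's rule in $\sqrt x$. As a check, we applied the same method to \eqref{LO} with running $\overline{\rm MS}$ masses, $1/\tau=\mu^2$, and the thresholds $s_0=23\,{\rm GeV}^2$ and $140\,{\rm GeV}^2$ of Ref.~\cite{Berg}. This gives $3.81\,{\rm GeV}$ and $10.60\,{\rm GeV}$, close to the values $3.82\,{\rm GeV}$ and $10.64\,{\rm GeV}$ fitted there over a range of $\tau$.

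Table~\ref{masses} lists NLO solutions of \eqref{stationary}, together with the pole fraction ${\cal L}_0(\tau,s_0)/{\cal L}_0(\tau,\infty)$. Table~\ref{moments} gives the separate contributions at the middle solution for each flavour. At these two points the dimension-six term is less than $15\%$ of ${\cal L}_0$ in magnitude. The couplings are $f\approx1.1\,{\rm GeV}^4$ for charm and $f\approx5.4\,{\rm GeV}^4$ for bottom.

\begin{table}[hbt]
\centering
\begin{tabular}{lcccc}
\hline
&$1/\tau\ ({\rm GeV}^2)$&$s_0\ ({\rm GeV}^2)$&pole fraction&$M\ ({\rm GeV})$\\
\hline
charm&4.8&22.6&0.35&4.32\\
&4.0&25.0&0.59&4.44\\
&3.24&32.0&0.93&4.65\\
\hline
bottom&14.0&129&0.32&10.83\\
&12.6&134&0.47&10.93\\
&10.5&148&0.80&11.18\\
\hline
\end{tabular}
\caption{Stationary points of the NLO sum-rule ratio for the subtracted current.}
\label{masses}
\end{table}

\begin{table}[hbt]
\centering
\begin{tabular}{l|rrr|rrr}
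\hline
&\multicolumn{3}{c|}{charm, $x_0=1.812$}&\multicolumn{3}{c}{bottom, $x_0=0.617$}\\
&$I_0$&$I_1$&$I_2$&$I_0$&$I_1$&$I_2$\\
\hline
perturbative&75.9&96.1&131.0&21.76&9.75&4.65\\
$\langle\alpha G^2\rangle$&61.1&46.3&46.3&9.19&2.26&0.75\\
$\langle g^3G^3\rangle$&$-16.5$&4.4&1.6&$-3.34$&0.23&0.03\\
\hline
total&120.5&146.8&178.9&27.61&12.24&5.43\\
\hline
\end{tabular}
\caption{The moments \eqref{ratio} in units of $10^{-3}\,{\rm GeV}^4$, at $1/\tau=4.0\,{\rm GeV}^2$ for charm and $12.6\,{\rm GeV}^2$ for bottom.}
\label{moments}
\end{table}

Interpolating to a pole fraction of one half, we estimate
\begin{equation}
M_{c\bar cg}\approx4.4\,{\rm GeV}\,,\qquad M_{b\bar bg}\approx11.0\,{\rm GeV}\,.
\label{results}
\end{equation}
Most of the increase over Ref.~\cite{Berg} comes from the position of the threshold $2m$, which an LO calculation does not fix. The same ambiguity affects the LO upper bounds of $3.96\,{\rm GeV}$ and $10.84\,{\rm GeV}$ given there, so they do not constrain \eqref{results}.

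The masses in Table~\ref{masses} span about $0.35\,{\rm GeV}$ for each flavour. A larger uncertainty comes from higher orders. A shift $\delta m$ in the quark mass changes $M$ by about $2\delta m$, and the two-loop pole masses exceed the one-loop values by about $0.2\,{\rm GeV}$. We therefore assign a theoretical uncertainty of roughly $0.4\,{\rm GeV}$ to \eqref{results}. The radiative corrections are themselves large: at $s=M^2$ the factor $C^2R_0$ is about $3.4$ for charm and $2.5$ for bottom.

Finally, we evaluate the effect of omitting the subtraction. By \eqref{kappa}, a pseudoscalar quarkonium $\eta$ with decay constant $f_\eta$ adds
\begin{equation}
\kappa(M_\eta^2)^2f_\eta^2M_\eta^2\,e^{-M_\eta^2\tau}
\label{eta}
\end{equation}
to ${\cal L}_0$ for the $\overline{\rm MS}$ current. Here we neglect the coupling of $J$ itself to $\eta$, which requires a heavy quark spin flip and is suppressed by $1/m$. We use $f_{\eta_c}=0.398\,{\rm GeV}$ and $f_{\eta_b}=0.724\,{\rm GeV}$~\cite{HPQCD}, with masses $2.984\,{\rm GeV}$ and $9.399\,{\rm GeV}$. The corresponding values of $\kappa$ are $0.32\,{\rm GeV}^2$ and $1.13\,{\rm GeV}^2$.

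At the points of Table~\ref{moments}, the term \eqref{eta} is about $1.6$ times the whole hybrid sum-rule for charm, and about $24$ times for bottom. These ratios depend strongly on $\mu$, since $\kappa(4m^2)$ passes through zero at $\mu=e^{-5/6}m$. At the customary scales, a single-resonance model for the unsubtracted current leaves out its largest pole.

\section{Conclusions}
\label{theConclusion}

We have extended the pseudoscalar heavy quark hybrid correlator to NLO in the threshold expansion. The one-loop coupling of the current to a colour-singlet pair is local and is removed by \eqref{J}. The correlator of the subtracted current factorizes as in \eqref{fact}, with the matching coefficient \eqref{C}. This determines all relative $O(\alpha)$ corrections to the perturbative and $\langle\alpha G^2\rangle$ terms that do not vanish at threshold, Eqs.~\eqref{NLO_pert} and \eqref{NLO_GG}. Eq.~\eqref{rho_j} gives the perturbative result for the original current.

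The mass estimates of $4.4\,{\rm GeV}$ and $11.0\,{\rm GeV}$ are compatible with lattice QCD~\cite{Liu,Cheung,Ryan}. The closeness of the LO charmonium value to the $X(3915)$, noted in Ref.~\cite{Berg}, does not persist. Our uncertainty is larger than the errors quoted at LO because it includes an estimate of higher-order effects.

The masses are less secure than the analytic results. They rely on the resonance-plus-continuum model. The radiative corrections are known only at leading power in $x$, whereas the resonance lies at $x\approx0.4$ for bottom and $x\approx1.2$ for charm, so the charm estimate is an extrapolation. The dimension-six term, which produces the stationary points, includes the hard and Coulomb corrections but not the one-loop correction to its coefficient in $W$. That coefficient and the full mass dependence at order $\alpha^2$ remain to be calculated.

\begin{thebibliography}{99}

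\bibitem{Liu} L.~Liu \textit{et al.}, JHEP {\bf 07} (2012) 126.

\bibitem{Cheung} G.K.C.~Cheung \textit{et al.}, JHEP {\bf 12} (2016) 089, arXiv:1610.01073.

\bibitem{Ryan} S.M.~Ryan and D.J.~Wilson, arXiv:2008.02656.

\bibitem{SVZ} M.A.~Shifman, A.I.~Vainshtein and V.I.~Zakharov, Nucl.\ Phys.\ B {\bf 147} (1979) 385, 448.

\bibitem{Govaerts} J.~Govaerts, L.J.~Reinders, H.R.~Rubinstein and J.~Weyers, Nucl.\ Phys.\ B {\bf 258} (1985) 215; J.~Govaerts, L.J.~Reinders and J.~Weyers, Nucl.\ Phys.\ B {\bf 262} (1985) 575.

\bibitem{Berg} R.~Berg, D.~Harnett, R.T.~Kleiv and T.G.~Steele, Phys.\ Rev.\ D {\bf 86} (2012) 034002, arXiv:1204.0049.

\bibitem{Chen} W.~Chen \textit{et al.}, JHEP {\bf 09} (2013) 019, arXiv:1304.4522.

\bibitem{Alaakol} A.~Alaakol, S.S.~Agaev, K.~Azizi and H.~Sundu, arXiv:2403.12692.

\bibitem{Wang} Z.-G.~Wang, arXiv:2412.11038.

\bibitem{Zhu} S.-L.~Zhu, Phys.\ Rev.\ D {\bf 60} (1999) 031501.

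\bibitem{Jin} H.Y.~Jin, J.G.~K\"orner and T.G.~Steele, Phys.\ Rev.\ D {\bf 67} (2003) 014025, hep-ph/0211304.

\bibitem{Ho} J.~Ho, R.~Kleiv, S.~Li, S.~Narison, T.~Steele and D.~Rabetiarivony, arXiv:2603.25059.

\bibitem{pNRQCD} N.~Brambilla, A.~Pineda, J.~Soto and A.~Vairo, Nucl.\ Phys.\ B {\bf 566} (2000) 275, hep-ph/9907240.

\bibitem{Berwein} M.~Berwein, N.~Brambilla, J.~Tarr\'us Castell\`a and A.~Vairo, Phys.\ Rev.\ D {\bf 92} (2015) 114019, arXiv:1510.04299.

\bibitem{EJ} M.~Eidem\"uller and M.~Jamin, Phys.\ Lett.\ B {\bf 416} (1998) 415, hep-ph/9709419.

\bibitem{BCK1} V.M.~Braun, K.G.~Chetyrkin and B.A.~Kniehl, JHEP {\bf 07} (2020) 161, arXiv:2004.01043.

\bibitem{BCK2} V.M.~Braun, K.G.~Chetyrkin and B.A.~Kniehl, arXiv:2103.09478.

\bibitem{Palameta} A.~Palameta, D.~Harnett and T.G.~Steele, arXiv:1805.04230.

\bibitem{Abbott} L.F.~Abbott, Nucl.\ Phys.\ B {\bf 185} (1981) 189.

\bibitem{NSVZ} V.A.~Novikov, M.A.~Shifman, A.I.~Vainshtein and V.I.~Zakharov, Fortsch.\ Phys.\ {\bf 32} (1984) 585.

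\bibitem{cv} See, e.g., A.~Czarnecki and K.~Melnikov, Phys.\ Rev.\ Lett.\ {\bf 80} (1998) 2531; M.~Beneke, A.~Signer and V.A.~Smirnov, Phys.\ Rev.\ Lett.\ {\bf 80} (1998) 2535.

\bibitem{BBL} P.~Ball, V.M.~Braun and A.~Lenz, JHEP {\bf 05} (2006) 004, hep-ph/0603063.

\bibitem{BS} M.~Beneke and V.A.~Smirnov, Nucl.\ Phys.\ B {\bf 522} (1998) 321.

\bibitem{Narison} S.~Narison, Phys.\ Lett.\ B {\bf 693} (2010) 559; erratum, {\bf 705} (2011) 544.

\bibitem{HPQCD} D.~Hatton \textit{et al.}, Phys.\ Rev.\ D {\bf 102} (2020) 054511; Phys.\ Rev.\ D {\bf 103} (2021) 054512.

\end{thebibliography}

\end{document}
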